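\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\fe}{\mathfrak e}

\begin{document}

\title[Damped ideal MHD in the whole space]{Global stability and diffusive limit for the damped ideal compressible MHD equations in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a uniform magnetic field is a nonlinearly stable state of the compressible, inviscid and non-resistive MHD equations with friction in $\R^n$, $n\ge2$. The perturbation has to be small in a Sobolev space ($H^4$ if $n=3$) and in a norm expressing integrability along the field. No arithmetic, symmetry or cancellation condition is imposed. The decay rate $t^{-1/4}$ is optimal, and the Lipschitz norm of the velocity is in general not integrable in time.

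The estimates are uniform for large friction. They provide global solutions of the magneto-frictional system, and convergence to them for ill-prepared data, uniformly in time and with a rate. The incompressible case is covered as well.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with a barotropic gas which is inviscid, perfectly conducting and slowed down by friction. Our purpose is to prove that a uniform magnetic field is stable in the whole space, and to describe the limit of large friction for all positive times.

The density $\rho$, the velocity $v$ and the magnetic field $B$ depend on the time $s\ge0$ and on $x=(x',x_n)\in\R^{n-1}\times\R$, with $n\ge2$. They obey
\[
\left\{\begin{aligned}
&\p_s\rho+\dv(\rho v)=0,\\
&\rho(\p_sv+v\cdot\nabla v)+\ep^{-1}\rho v+\nabla P(\rho)=B\cdot\nabla B-\tfrac12\nabla|B|^2,\\
&\p_sB+v\cdot\nabla B+B\dv v=B\cdot\nabla v,\qquad\dv B=0,
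\end{aligned}\right.
\]
where the pressure law $P$ is smooth on $(0,\infty)$. We perturb a state at rest with constant density and constant nonzero field. After a rotation and a change of units, this state is $(1,0,e)$ with $e:=(0,\dots,0,1)$, and $\ep\in(0,1]$. Our only assumption on the pressure is
\[
\sigma:=P'(1)>0.
\]
Let us pass to the diffusive variables $t:=\ep s$ and $u:=v/\ep$, and set
\[
a:=\rho-1,\qquad b:=B-e,\qquad V:=(a,b),\qquad D_t:=\p_t+u\cdot\nabla.
\]
The fluctuation of the total pressure is
\begin{equation}\label{q}
q:=P(\rho)-P(1)+b_n+\tfrac12|b|^2=\sigma a+b_n+O(|V|^2),
\end{equation}
and the equations become
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&D_ta+\rho\dv u=0,\\
&\ep^2D_tu+u=\rho^{-1}(B\cdot\nabla b-\nabla q),\\
&D_tb+B\dv u=B\cdot\nabla u,\qquad\dv b=0.
\end{aligned}\right.
\end{equation}

Without magnetic field, small solutions are global \cite{STW} and converge to solutions of a diffusion equation when $\ep\to0$ \cite{CG,CBD}. The general theory behind these results \cite{Y} relies on the Shizuta--Kawashima condition \cite{SK}. For \eqref{MHD}, that condition fails on the whole hyperplane of frequencies orthogonal to $e$.

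The closest earlier work is by Qiao, Wu, Xu and Zhai \cite{QWXZ}. They construct global solutions of the three-dimensional system in a periodic box, for a background field satisfying a Diophantine condition. This condition gives a Poincar\'e inequality for the derivative along the field, which has no counterpart in $\R^n$. For incompressible fluids in the plane, global solutions were obtained by Wu, Wu and Xu \cite{WWX}. To our knowledge, the whole space problem for \eqref{MHD} was open in every dimension $n\geq2$, even for $\ep=1$, and so was the global limit $\ep\to0$.

More is known when friction is replaced by viscosity, so that the velocity is smoothed out. The incompressible case was treated in \cite{LXZ,XZ} under a cancellation condition along the field lines, which was then removed in \cite{AZ}. For compressible fluids, see \cite{WW,Z} in the plane and \cite{TW} in a slab.

Here we solve the whole space problem for \eqref{MHD}, for all sufficiently regular small perturbations that are integrable along $e$, with bounds independent of $\ep$ (Theorem \ref{th:global}). We show that the decay rate is optimal (Theorem \ref{th:sharp}) and that, in dimension three, Sobolev norms of the data alone cannot give such bounds (Proposition \ref{p:growth}). We then justify the limit $\ep\to0$ (Theorem \ref{th:conv}).

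Our use of a corrected displacement to handle the parameter $\ep$ parallels the idea used by Danchin and Ducomet \cite{DD} for the diffusive limits of radiative flows. One replaces the physical unknowns by approximate eigenmodes, some slow and some strongly damped, and measures each of them with its own weight, so that the estimates do not depend on the relaxation parameter.

\section{Formal asymptotics}\label{s:formal}

The computations of this section only serve to motivate our choice of unknowns.

\subsection{The limit system}
Setting $\ep=0$ in \eqref{MHD} gives
\begin{equation}\label{MF}
\left\{\begin{aligned}
&D_ta+\rho\dv u=0,\qquad D_tb+B\dv u=B\cdot\nabla u,\qquad\dv b=0,\\
&\rho u=B\cdot\nabla b-\nabla q.
\end{aligned}\right.
\end{equation}
Such \emph{magneto-frictional} systems are used to compute magnetostatic equilibria \cite{CS,YSA}. The incompressible analogue is a magnetic relaxation equation in the sense of Moffatt \cite{Mo,Br,BFV}.

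\subsection{Approximate eigenmodes}
Linearize \eqref{MHD} and look for solutions generated by a displacement $\xi$, that is
\[
u=\p_t\xi,\qquad a=-\dv\xi,\qquad b-ae=\p_n\xi.
\]
At frequency $\eta$, the growth rates $\lambda$ solve $\ep^2\lambda^2+\lambda+\mu=0$. Here either $\mu=\eta_n^2$ (with multiplicity $n-2$), or $\mu$ is a root of
\[
\mu^2-(1+\sigma)|\eta|^2\mu+\sigma|\eta|^2\eta_n^2=0.
\]
One root is comparable to $|\eta|^2$ and the other to $\eta_n^2$. For $\ep|\eta|\ll1$, there are thus three damping rates, of order $\ep^{-2}$, $|\eta|^2$ and $\eta_n^2$. With $z:=\nabla q-\p_nb$, the corresponding unknowns can be read from
\begin{gather*}
\ep^2\p_t(u+z)+(u+z)=\ep^2\p_tz,\\
\p_tq-(1+\sigma)\Delta q=\p_nu_n-(1+\sigma)\dv(u+z),\\
\p_t(\xi+\ep^2u)=-z.
\end{gather*}
The velocity is slaved to $-z$, and the total pressure diffuses in all directions. What remains of the \emph{corrected displacement} $\xi+\ep^2u$ diffuses along $e$ only.

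\subsection{A critical problem}
For localized data, the primitive $\xi$ of $b-ae$ has in general different limits as $x_n\to\pm\infty$. It should therefore behave like a step evolving under the one-dimensional heat flow, which suggests
\[
\|V\|_{L^2}\sim t^{-1/4},\qquad\|\nabla V\|_{L^\infty}^2\sim t^{-1},\qquad\|\nabla u\|_{L^\infty}\sim t^{-1}.
\]
The last two quantities govern the energy estimates, and they are not integrable. We shall subtract a spreading step from $\xi$, and let the square of the $L^2$ norm of the remainder grow like $t^{1/2}$. This rate of growth is not affected by a term of relative size $\delta/t$ with $\delta$ small.

\medskip
Section \ref{s:frame} contains the notation and the strategy. In Section \ref{s:energy} we estimate the damped unknowns. Section \ref{s:global} deals with the slow unknown, global existence and optimality. The limit $\ep\to0$ is studied in Section \ref{s:limit}, and incompressible fluids in Section \ref{s:inc}. Some anisotropic inequalities are proved in the appendix.

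\section{Functional framework and overview of the method}\label{s:frame}

We fix an integer $k>(n+3)/2$. Unless otherwise stated, constants depend only on $n$, $k$ and $P$. We write $\jt:=1+t$ and $\|\cdot\|:=\|\cdot\|_{L^2(\R^n)}$, and we sum over repeated indices. We set
\[
L^p_n(H^j):=L^p\bigl(\R_{x_n};H^j(\R^{n-1})\bigr),\qquad
\|f\|_{Y^j}:=\sum_{|\alpha|\le j}\|\p^\alpha f\|_{L^\infty_n(L^2)},
\]
where the sum includes derivatives in $x_n$. The matrix $\nabla\xi$ has entries $\p_j\xi_i$, and $\curl w:=(\p_iw_j-\p_jw_i)_{i<j}$.

The following inequalities are proved in the appendix. If $j\ge k-2$, $0\le i\le j$ and $|\alpha|\le k-2$, then
\begin{gather}
\|f\|_{W^{1,\infty}}^2\lesssim\|f\|_{Y^{k-1}}^2\lesssim\|f\|_{H^k}\|\p_nf\|_{H^{k-2}},\label{interp}\\
\|fg\|_{H^i}\lesssim\|f\|_{Y^j}\|g\|_{H^i},\qquad\|fg\|_{Y^i}\lesssim\|f\|_{Y^j}\|g\|_{Y^i},\label{prod}\\
\|[\p^\alpha\p_n,f]\nabla g\|\lesssim\|\p_nf\|_{H^{k-2}}\|\nabla g\|_{Y^{k-2}}+\|\nabla f\|_{Y^{k-2}}\|\p_ng\|_{H^{k-2}}.\label{comn}
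\end{gather}

We also use the following classical facts (see \cite{BCD,Ma}).
\begin{itemize}
\item \emph{Moser estimates.} We have $\|fg\|_{H^j}\lesssim\|f\|_{L^\infty}\|g\|_{H^j}+\|g\|_{L^\infty}\|f\|_{H^j}$. If $\Psi$ is smooth near $0$, $\Psi(0)=0$ and $\|f\|_{L^\infty}$ is small, then $\|\Psi(f)\|_{H^j}\lesssim\|f\|_{H^j}$. For $|\alpha|\le k$,
\begin{equation}\label{com}
\|[\p^\alpha,f]\nabla g\|\lesssim\|\nabla f\|_{L^\infty}\|\nabla g\|_{H^{k-1}}+\|\nabla g\|_{L^\infty}\|\nabla f\|_{H^{k-1}}.
\end{equation}
\item \emph{Transport equations.} Let $j>d/2+1$, $f_0\in H^j(\R^d)$ and $w,g\in L^1(0,T;H^j(\R^d))$. The equation $\p_tf+w\cdot\nabla f=g$ has a unique solution in $C([0,T];H^j)$ with datum $f_0$. Its norm is at most $e^{C\|w\|_{L^1(H^j)}}(\|f_0\|_{H^j}+\|g\|_{L^1(H^j)})$.
\item \emph{Local theory.} A quasilinear symmetrizable hyperbolic system has a unique maximal solution in $C([0,T^*);H^k)$, since $k>n/2+1$. If this solution stays bounded in $H^k$, with values in a compact subset of the domain of symmetrizability, then $T^*=\infty$.
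\item \emph{Friedrichs' lemma.} If $f$ is Lipschitz, the commutator of $f\p_j$ with a mollifier tends strongly to $0$ on $L^2$.
\end{itemize}
The energy identities of highest order are obtained by mollifying the equations and applying Friedrichs' lemma. We shall not repeat this.

The proof combines three energy inequalities. They concern the displacement, the solution $(V,\ep u)$, and its derivative along $e$, and carry the weights $1$, $\jt$ and $\jt^2$. The dissipation at each level controls the energy of the next one.

We borrow the following ideas. Labels that straighten the field lines come from \cite{LXZ,XZ}. An Eulerian displacement subject to a determinant constraint was used for viscoelastic fluids in \cite{LLZ}. Comparing a primitive with a diffusion wave goes back to \cite{HL}, and a hierarchy in which its energy grows like $t^{1/2}$ appears in the one-dimensional theory of contact waves \cite{HXY}. The cross term of Section \ref{s:energy} is of Kawashima's type \cite{SK}.

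\section{Uniform estimates for the damped unknowns}\label{s:energy}

Define the matrices $M_j(V)$, $S(V)$ and $A_j(V)$ by
\[
M_jw:=(\rho w_j,\,Bw_j-B_jw),\qquad S:=\operatorname{diag}\bigl(P'(\rho)/\rho,\,I_n\bigr),\qquad A_j:=\rho^{-1}M_j^{T}S.
\]
Then the evolution equations in \eqref{MHD} read
\begin{equation}\label{sym}
D_tV+M_j\p_ju=0,\qquad\ep^2D_tu+u+A_j\p_jV=0.
\end{equation}
For $\ep>0$ and small $|V|$, this system is symmetrizable. It preserves the constraint $\dv b=0$, because $\dv b$ satisfies a continuity equation.

\subsection{The linearized equations}

\begin{lemma}\label{l:lin}
Let $\ep\in[0,1]$, and let $(V,u)$ be a solution of \eqref{sym} which is Lipschitz in $x$, with $\|V\|_{L^\infty}$ small. Suppose that
\begin{equation}\label{lin}
D_tW+M_j\p_jw=F_1,\qquad\ep^2D_tw+w+A_j\p_jW=F_2.
\end{equation}
Then $\fe(W,w):=\int(SW\cdot W+\ep^2\rho|w|^2)\,dx$ satisfies
\[
\frac{d\fe}{dt}+\|w\|^2\le C\bigl(\|\nabla u\|_{L^\infty}+\|\nabla V\|^2_{L^\infty}\bigr)\|W\|^2+C\|W\|\|F_1\|+C\|F_2\|^2.
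\]
\end{lemma}

\begin{proof}
Multiply the equations by $SW$ and $\rho w$, and integrate by parts:
\begin{multline*}
\frac12\frac{d\fe}{dt}+\int\rho|w|^2=\frac12\int(D_tS+S\dv u)W\cdot W\\
+\int w\cdot\p_j(M_j^TS)W+\int(SW\cdot F_1+\rho w\cdot F_2).
\end{multline*}
Since $|D_tS|\lesssim|\dv u|$ and $\rho\ge3/4$, Young's inequality gives the result.
\end{proof}

\subsection{The nonlinear equations}
Set
\begin{gather*}
\cD_1:=\|u\|_{H^k}^2+\|\nabla q\|_{H^{k-1}}^2+\|\p_nb\|_{H^{k-1}}^2,\qquad\cD_2:=\|\p_nu\|_{H^{k-2}}^2,\\
\Lambda:=\|u\|_{Y^{k-1}}+\|V\|_{Y^{k-1}}^2.
\end{gather*}

\begin{proposition}\label{p:energy}
Let $\ep\in(0,1]$, and let $(V,u)\in C([0,T];H^k)$ solve \eqref{MHD} with $\|(V,\ep u)\|_{H^k}\le\kappa$, where $\kappa$ is a small constant. There are functionals
\[
E_1\approx\|(V,\ep u)\|_{H^k}^2,\qquad E_2\approx\|\p_n(V,\ep u)\|_{H^{k-2}}^2
\]
such that
\begin{equation}\label{E12}
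\frac{dE_i}{dt}+c\,\cD_i\le C\Lambda E_i\quad(i=1,2),\qquad E_2\le C\cD_1.
\end{equation}
\end{proposition}

\begin{proof}
\emph{1. The velocity.} For $|\alpha|\le k$, the pair $\p^\alpha(V,u)$ solves \eqref{lin} with
\begin{equation}\label{F12}
\begin{aligned}
F_1&=-[\p^\alpha,u_j]\p_jV-[\p^\alpha,M_j]\p_ju,\\
F_2&=-\ep^2[\p^\alpha,u_j]\p_ju-[\p^\alpha,A_j]\p_jV.
\end{aligned}
\end{equation}
By \eqref{com} and the bound $\ep^2\|\nabla u\|_{L^\infty}\lesssim\kappa$,
\begin{align*}
\|F_1\|&\lesssim\|\nabla u\|_{L^\infty}\|V\|_{H^k}+\|\nabla V\|_{L^\infty}\|u\|_{H^k},\\
\|F_2\|&\lesssim\kappa\|u\|_{H^k}+\|\nabla V\|_{L^\infty}\|V\|_{H^k}.
\end{align*}
Lemma \ref{l:lin} and Young's inequality give, for small $\kappa$,
\begin{equation}\label{Hk}
\frac d{dt}\sum_{|\alpha|\le k}\fe(\p^\alpha V,\p^\alpha u)+\frac12\|u\|_{H^k}^2\le C\Lambda\|V\|_{H^k}^2.
\end{equation}

\emph{2. The total pressure and the magnetic tension.} Let $z:=\nabla q-\p_nb$. Since $\dv b=0$, its two terms are orthogonal:
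\[
\|z\|_{H^{k-1}}^2=\|\nabla q\|_{H^{k-1}}^2+\|\p_nb\|_{H^{k-1}}^2.
\]
The momentum equation reads $\ep^2\p_tu+u+z=g$, where
\[
g:=-\ep^2u\cdot\nabla u+(1-\rho^{-1})z+\rho^{-1}b\cdot\nabla b
\]
satisfies
\begin{equation}\label{g}
\|g\|_{H^{k-1}}\lesssim\|u\|_{H^k}+\|V\|_{W^{1,\infty}}\|V\|_{H^k}.
\end{equation}
An integration by parts and the first equation of \eqref{sym} yield
\[
|(u,\p_tz)_{H^{k-1}}|\lesssim\|u\|_{H^k}\|\p_t(q,b)\|_{H^{k-1}}\lesssim\|u\|_{H^k}^2.
\]
Therefore
\[
\frac d{dt}\,\ep^2(u,z)_{H^{k-1}}+\frac12\|z\|_{H^{k-1}}^2\le C\|u\|_{H^k}^2+C\Lambda\|V\|_{H^k}^2.
\]
As $\ep^2|(u,z)_{H^{k-1}}|\lesssim\|\ep u\|_{H^k}\|V\|_{H^k}$, adding a small multiple of this inequality to \eqref{Hk} defines $E_1$ and proves \eqref{E12} for $i=1$.

\emph{3. The derivative along the field.} Let $E_2:=\sum_{|\alpha|\le k-2}\fe(\p^\alpha\p_nV,\p^\alpha\p_nu)$. The sources are now given by \eqref{F12} with $\p^\alpha\p_n$ instead of $\p^\alpha$. If $\Psi$ is smooth, then $\Psi'(V)-\Psi'(0)$ is bounded in $H^k\subset Y^{k-1}$. Hence \eqref{prod} gives
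\[
\|\p_n\Psi(V)\|_{H^{k-2}}\lesssim\|\p_nV\|_{H^{k-2}},\qquad\|\nabla\Psi(V)\|_{Y^{k-2}}\lesssim\|V\|_{Y^{k-1}}.
\]
It follows from \eqref{comn} that
\begin{align*}
\|F_1\|&\lesssim\|u\|_{Y^{k-1}}\|\p_nV\|_{H^{k-2}}+\|V\|_{Y^{k-1}}\|\p_nu\|_{H^{k-2}},\\
\|F_2\|&\lesssim\kappa\|\p_nu\|_{H^{k-2}}+\|V\|_{Y^{k-1}}\|\p_nV\|_{H^{k-2}},
\end{align*}
and Lemma \ref{l:lin} proves \eqref{E12} for $i=2$.

Finally, since $\sigma>0$, Relation \eqref{q} defines $a$ as a smooth function of $(q,b)$. Thus
\begin{equation}\label{aq}
\|\p_ja\|_{H^{k-1}}\lesssim\|\p_j(q,b)\|_{H^{k-1}},\qquad1\le j\le n.
\end{equation}
The case $j=n$ gives $E_2\lesssim\cD_1$.
\end{proof}

\section{Global solutions}\label{s:global}

We consider data such that $\dv b_0=0$ and, for some small $\delta>0$,
\begin{equation}\label{data}
\|(V_0,\ep u_0)\|_{H^k}+\|V_0\|_{L^1_n(H^{k+1})}\le\delta.
\end{equation}
Every sufficiently small smooth perturbation with a given compact support satisfies \eqref{data}. Note that $u_0$ may be of size $\delta/\ep$.

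\subsection{The displacement}
Let $G_t(s):=(4\pi\jt)^{-1/2}e^{-s^2/(4\jt)}$, and let $*$ denote convolution in $x_n$.

\begin{lemma}\label{l:init}
There is a vector field $\xi_0$ of class $C^2$ such that
\begin{equation}\label{xi0}
B_0\cdot\nabla\xi_0=b_0-a_0e,\qquad\det(I-\nabla\xi_0)=\rho_0.
\end{equation}
In $H^{k+1}(\R^{n-1})$, $\xi_0(\cdot,x_n)$ tends to $0$ as $x_n\to-\infty$, and to some $\xi_+$ as $x_n\to+\infty$. With $\bar\xi(t):=G_t*\xi_0$, we have for all $t\geq0$ and $s\in\R$
\begin{gather}
\|\xi_0\|_{W^{1,\infty}}+\|\xi_0\|_{L^\infty_n(H^{k+1})}+\|\p_n\xi_0\|_{L^1_n(H^k)}\lesssim\delta,\label{xi1}\\
\|\bar\xi\|_{Y^{k+1}}+\jt^{1/4}\|\p_n\bar\xi\|_{H^k}+\jt^{3/4}\|\p_t\bar\xi\|_{H^k}\lesssim\delta,\label{xi2}\\
\|\xi_0(\cdot-se)-\bar\xi(t)\|_{H^k}\lesssim\delta\bigl(\jt^{1/4}+|s|^{1/2}\bigr).\label{xi3}
\end{gather}
\end{lemma}

\begin{proof}
The first equation of \eqref{xi0} is a transport equation in which $x_n$ plays the role of time:
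\begin{equation}\label{tr}
\p_n\xi_0+\beta\cdot\nabla'\xi_0=g,\qquad\beta:=\frac{b_0'}{1+b_{0,n}},\qquad g:=\frac{b_0-a_0e}{1+b_{0,n}}.
\end{equation}
By the Moser estimates, $\beta$ and $g$ are $O(\delta)$ in $H^k\cap L^1_n(H^{k+1})$. We solve \eqref{tr} with zero datum at $x_n=-\infty$; the substitution $x_n=\tan y$ reduces this to a problem on a compact interval. This gives the two limits and \eqref{xi1}. Sobolev embedding and \eqref{tr} show that $\xi_0$ is $C^2$. Since $\p_t\bar\xi=\p_n^2\bar\xi$, Inequality \eqref{xi2} follows from \eqref{xi1} and Young's inequality.

Let $J:=\det(I-\nabla\xi_0)$. From $(I-\nabla\xi_0)B_0=\rho_0e$ we get
\[
(J/\rho_0)B_0=\adj(I-\nabla\xi_0)\,e.
\]
The right-hand side is divergence free by Piola's identity, so $J/\rho_0$ is constant along the lines of $B_0$. All these lines come from $x_n=-\infty$, where $J/\rho_0$ tends uniformly to $1$. Hence $J=\rho_0$.

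Young's inequality also gives $\|\xi_0(\cdot-se)-\xi_0\|_{L^2_n(H^k)}\lesssim\delta|s|^{1/2}$. Averaging against $G_t$, we obtain \eqref{xi3} with $L^2_n(H^k)$ instead of $H^k$. It remains to prove that $\|\p_n\xi_0\|_{H^{k-1}}\lesssim\delta$.

The function $\zeta_0:=\xi_0-\bar\xi(0)$ satisfies $\p_n\zeta_0=g_1-\beta\cdot\nabla'\zeta_0$, with $\|g_1\|_{H^k}\lesssim\delta$ by \eqref{xi2} and \eqref{prod}. Let $j\le k-1$ and suppose that $\p_n^i\zeta_0=O(\delta)$ in $L^2_n(H^{k-i})$ for all $i\le j$. This is true for $j=0$. Since $\p_n^{j-i}\beta$ is bounded in $L^\infty_n(H^{k-1-j+i})$, the product law \eqref{sob} gives
\[
\|\p_n^{j-i}\beta\cdot\nabla'\p_n^i\zeta_0\|_{L^2_n(H^{k-1-j})}\lesssim\delta.
\]
So $\p_n^{j+1}\zeta_0$ obeys the same bound. By induction $\|\zeta_0\|_{H^k}\lesssim\delta$, and the claim follows from \eqref{xi2}.
\end{proof}

Given a solution $(V,u)\in C([0,T];H^k)$, define $\xi$ by $D_t\xi=u$ and $\xi(0)=\xi_0$. The map $x-\xi$ is constant along the flow $\mathsf X$ of $u$. Cauchy's formulae
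\[
\rho(t,\mathsf X)\det\nabla\mathsf X=\rho_0,\qquad(B/\rho)(t,\mathsf X)=\nabla\mathsf X\,B_0/\rho_0
\]
then show that \eqref{xi0} persists:
\begin{equation}\label{frozen}
B\cdot\nabla\xi=b-ae,\qquad\det(I-\nabla\xi)=\rho.
\end{equation}
Our slow unknown and its corrected version are
\[
\zeta:=\xi-\bar\xi,\qquad\psi:=\zeta+\ep^2u.
\]
With $f:=\rho^{-1}(B\cdot\nabla b-\nabla q)$ and $F:=-\p_t\bar\xi-u\cdot\nabla\bar\xi$, they satisfy
\begin{equation}\label{slow}
D_t\zeta=u+F,\qquad D_t\psi=f+F,\qquad\|F\|_{H^k}\lesssim\delta\jt^{-3/4}+\delta\|u\|_{H^k}.
\end{equation}
In particular $\zeta\in C([0,T];H^k)$.

\subsection{Estimates for the slow unknown}
Define $X=X(T)\geq\delta$ by
\begin{multline*}
X^2:=\delta^2+\sup_{t\le T}\jt^{-1/2}\Bigl(\|\zeta\|_{H^k}^2+\jt\|(V,\ep u)\|_{H^k}^2+\jt^2\|\p_n(V,\ep u)\|_{H^{k-2}}^2\\
+\int_0^t\bigl(\langle\tau\rangle\cD_1+\langle\tau\rangle^2\cD_2\bigr)\,d\tau\Bigr).
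\end{multline*}
In this subsection we assume that $X\le\kappa\leq1$. The function
\[
h(t):=X\jt^{-1/4}+\jt^{1/2}\cD_1^{1/2}+\jt\cD_2^{1/2}
\]
satisfies, for $t\le T$,
\begin{equation}\label{h}
\int_0^th^2\,d\tau\lesssim X^2\jt^{1/2}.
\end{equation}
From the definitions and \eqref{interp}, we get
\begin{equation}\label{sizes}
\begin{gathered}
\|(V,\ep u)\|_{H^k}\le X\jt^{-1/4}\le h,\qquad\|(\zeta,\psi)\|_{H^k}\lesssim X\jt^{1/4}\le\jt^{1/2}h,\\
\cD_1^{1/2}\le\jt^{-1/2}h,\qquad\|(V,\ep u)\|_{Y^{k-1}}\lesssim X\jt^{-1/2},\qquad\Lambda\lesssim\jt^{-3/4}h.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:constr}
We have $\|\zeta\|_{W^{1,\infty}}\lesssim X$ and
\begin{equation}\label{constr}
B\cdot\nabla\zeta=b-ae+r,\qquad\dv\zeta=-a+\bar a-\dv\cR,
\end{equation}
where
\[
\|(r,\bar a)\|_{H^k}\lesssim\delta\jt^{-1/4},\qquad\|\cR\|+\|\dv\cR\|_{H^{k-1}}\lesssim X^2\jt^{1/4}.
\]
\end{lemma}

\begin{proof}
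By \eqref{frozen}, the first identity holds with $r:=-\p_n\bar\xi-b\cdot\nabla\bar\xi$. The bound on $r$ follows from \eqref{xi2} and \eqref{prod}. Consequently
\[
\|\p_n\zeta\|_{H^{k-2}}\lesssim\|(V,r)\|_{H^k}+\|b\|_{Y^{k-1}}\|\zeta\|_{H^k}\lesssim X\jt^{-1/4},
\]
and \eqref{interp} gives $\|\zeta\|_{W^{1,\infty}}\lesssim X$.

For a vector field $w$, set
\[
\Phi(w):=\int_0^1\bigl(\adj(I-\theta\nabla w)-I\bigr)w\,d\theta.
\]
Differentiating $\det(I-\theta\nabla w)$ in $\theta$ and using Piola's identity, we find
\[
\dv\Phi(w)=1-\dv w-\det(I-\nabla w).
\]
Hence $\dv\xi=-a-\dv\Phi(\xi)$ at all times. The second identity of \eqref{constr} follows, with
\[
\bar a:=G_t*a_0,\qquad\cR:=\Phi(\xi)-G_t*\Phi(\xi_0).
\]
The bound on $\bar a$ is Young's inequality.

Now $\Phi(w)$ is a polynomial in $(w,\nabla w)$ and $\dv\Phi(w)$ is a polynomial in $\nabla w$, both without terms of degree $0$ or $1$. By \eqref{xi2}, \eqref{prod} and the Moser estimates, every $w$ with $\|w\|_{W^{1,\infty}}\lesssim X$ satisfies
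\[
\|\Phi(\bar\xi+w)-\Phi(\bar\xi)\|+\|\dv(\Phi(\bar\xi+w)-\Phi(\bar\xi))\|_{H^{k-1}}\lesssim X\|w\|_{H^k}.
\]
Since $\Phi$ commutes with translations, we have, with $w_s:=\xi_0(\cdot-se)-\bar\xi$,
\[
\cR=\Phi(\bar\xi+\zeta)-\Phi(\bar\xi)-\int_\R G_t(s)\bigl(\Phi(\bar\xi+w_s)-\Phi(\bar\xi)\bigr)\,ds.
\]
We conclude by \eqref{xi3} and \eqref{sizes}.
\end{proof}

The bound on $\cR$ grows in time, but $\cR$ will only be tested against the damped quantity $\nabla q$. Also, testing $k$ derivatives of the momentum equation against $k$ derivatives of $\zeta$ would lose a derivative in the pressure term. We avoid this by estimating only $\curl\zeta$ at positive order, and recovering $\dv\zeta$ from \eqref{constr}.

Let $L$ range over the identity and the operators $\p^\alpha\curl$ with $|\alpha|\le k-1$. Set
\[
e_L:=\frac12\int\rho\bigl(|L\psi|^2-\ep^4|Lu|^2\bigr)=\int\rho\Bigl(\frac12|L\zeta|^2+\ep^2Lu\cdot L\zeta\Bigr),\qquad E_0:=\sum_Le_L.
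\]

\begin{proposition}\label{p:slow}
Let $\cE:=\delta X\jt^{-1/2}+Xh^2$. Then
\begin{equation}\label{E0}
\frac{dE_0}{dt}+cE_1\le C(\cD_1+\cE).
\end{equation}
Moreover, for a large enough constant $C_0$, we have $E_0+C_0E_1\ge0$ and
\begin{equation}\label{coer}
\|\zeta\|_{H^k}^2\lesssim E_0+C_0E_1+\delta^2+X^4\jt^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{1. Convection and source terms.} The integrand of $e_L$ equals $\rho(L\psi\cdot L\zeta-\frac12|L\zeta|^2)$. Hence, by \eqref{slow} and conservation of mass,
\begin{align*}
\frac{de_L}{dt}={}&\int\rho\bigl(D_tL\psi\cdot L\zeta+\ep^2Lu\cdot D_tL\zeta\bigr)\\
={}&\int\rho\,Lf\cdot L\zeta+\ep^2\int\rho|Lu|^2\\
&+\int\rho\bigl(LF-[L,u\cdot\nabla]\zeta\bigr)\cdot L\psi-\ep^2\int\rho\,[L,u\cdot\nabla]u\cdot L\zeta.
\end{align*}
By \eqref{com}, \eqref{sizes} and Lemma \ref{l:constr},
\begin{align*}
\|[L,u\cdot\nabla]\zeta\|+\ep^2\|[L,u\cdot\nabla]u\|&\lesssim\Lambda\|\zeta\|_{H^k}+X\|u\|_{H^k}\\
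&\lesssim X\jt^{-1/2}h.
\end{align*}
The commutators thus contribute $O(Xh^2)$. By \eqref{slow}, the term $LF$ contributes $O(\delta X\jt^{-1/2}+\delta h^2)$. Therefore
\begin{equation}\label{eL}
\frac{de_L}{dt}\le\int\rho\,Lf\cdot L\zeta+C(\cD_1+\cE).
\end{equation}

\emph{2. The case $L=\mathrm{Id}$.} We integrate by parts and use \eqref{constr}:
\begin{align*}
\int\rho f\cdot\zeta&=-\int b\cdot(B\cdot\nabla\zeta)+\int q\dv\zeta\\
&=-\int\bigl(|b|^2-ab_n+qa\bigr)+\int(q\bar a-b\cdot r)+\int\nabla q\cdot\cR.
\end{align*}
By \eqref{q}, the first integrand equals $|b|^2+\sigma a^2+O(|V|^3)$, and $\|V\|_{H^k}^3\le Xh^2$. The second integral is $O(\delta X\jt^{-1/2})$. The third is at most $C\jt^{-1/2}h\,X^2\jt^{1/4}\le CXh^2$. Hence
\begin{equation}\label{low}
\int\rho f\cdot\zeta\le-\|b\|^2-\sigma\|a\|^2+C\cE.
\end{equation}

\emph{3. The case $L=\p^\alpha\curl$.} Since $L\nabla q=0$,
\[
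Lf=\rho^{-1}B\cdot\nabla Lb+[L,\rho^{-1}B_j]\p_jb-[L,\rho^{-1}]\nabla q.
\]
The two commutators are bounded in $L^2$ by $C\|\nabla V\|_{L^\infty}\|V\|_{H^k}\lesssim X^2\jt^{-3/4}$. Next,
\[
B\cdot\nabla L\zeta=L(b-ae+r)-[L,b\cdot\nabla]\zeta,
\]
where
\[
\|[L,b\cdot\nabla]\zeta\|\lesssim\|\nabla b\|_{L^\infty}\|\zeta\|_{H^k}+\|\nabla\zeta\|_{L^\infty}\|b\|_{H^k}\lesssim X^2\jt^{-1/4}.
\]
Integrating by parts along $B$, and using $X^3\jt^{-1/2}\le Xh^2$, we get
\begin{align*}
\int\rho\,Lf\cdot L\zeta&\le-\int Lb\cdot L(b-ae)+C\cE\\
&=-\|\nabla\p^\alpha b\|^2+\int\nabla\p^\alpha b_n\cdot\nabla\p^\alpha a+C\cE.
\end{align*}
The last equality holds because $\dv b=0$. By \eqref{q}, we have $\sigma a=q-b_n$ up to a term of size $O(\|V\|_{H^k}^2)$ in $H^k$. So the last integral is at most $(4\sigma)^{-1}\|\nabla\p^\alpha q\|^2+C\|V\|_{H^k}^3$, and
\begin{equation}\label{high}
\int\rho\,Lf\cdot L\zeta\le-\|\nabla\p^\alpha b\|^2+C(\cD_1+\cE).
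\end{equation}

\emph{4. Conclusion.} By \eqref{aq}, $E_1\lesssim\|a\|^2+\|b\|_{H^k}^2+\cD_1$. Thus \eqref{E0} follows from \eqref{eL}, \eqref{low} and \eqref{high}. For \eqref{coer}, we use $e_L\ge\int\rho(\frac14|L\zeta|^2-\ep^4|Lu|^2)$ and
\[
\|\zeta\|_{H^k}^2\lesssim\sum_L\|L\zeta\|^2+\|\dv\zeta\|_{H^{k-1}}^2,
\]
and we bound the last term by Lemma \ref{l:constr}.
\end{proof}

\subsection{A global existence result}

\begin{theorem}\label{th:global}
Let $n\ge2$, let $k>(n+3)/2$ be an integer, and assume that $P'(1)>0$. There are positive constants $\delta_0$ and $C$, depending only on $n$, $k$ and $P$, with the following property. If $\ep\in(0,1]$, $\dv b_0=0$ and \eqref{data} holds with $\delta\le\delta_0$, then \eqref{MHD} has a unique solution $(V,u)\in C(\R_+;H^k)$. For all $t\ge0$,
\begin{gather}
\|(V,\ep u)\|_{H^k}\le C\delta\jt^{-1/4},\qquad\|(V,\ep u)\|_{W^{1,\infty}}\le C\delta\jt^{-1/2},\label{dec1}\\
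\|\p_n(V,\ep u)\|_{H^{k-2}}\le C\delta\jt^{-3/4},\label{dec2}\\
\int_0^t\bigl(\langle\tau\rangle\cD_1+\langle\tau\rangle^2\cD_2\bigr)\,d\tau\le C\delta^2\jt^{1/2},\label{dec3}\\
\|\xi\|_{W^{1,\infty}}\le C\delta,\qquad\|\xi-\bar\xi\|_{H^k}\le C\delta\jt^{1/4}.\label{dec4}
\end{gather}
\end{theorem}

\begin{proof}
Consider the maximal solution, and a time $T$ such that $X=X(T)\le\kappa$. By \eqref{sizes},
\[
\Lambda\bigl(\jt E_1+\jt^2E_2\bigr)\lesssim\jt^{-3/4}h\,X^2\jt^{1/2}\le Xh^2.
\]
For $0<\mu\le1$ and $K\ge C_0$, set
\[
\cL:=E_0+(K+\mu\jt)E_1+\mu^2\jt^2E_2.
\]
Propositions \ref{p:energy} and \ref{p:slow} give
\[
\frac{d\cL}{dt}+(c-\mu)E_1+(cK-C)\cD_1+\mu(c-C\mu)\jt\cD_1+c\mu^2\jt^2\cD_2\le C(1+K)\cE.
\]
Fix $\mu$ small and $K$ large, so that all the coefficients on the left are positive. By \eqref{xi3}, $\cL(0)\lesssim\delta^2$. Integrating in time and using \eqref{h}, we get
\[
\cL(t)+\int_0^t\bigl(\langle\tau\rangle\cD_1+\langle\tau\rangle^2\cD_2\bigr)\,d\tau\lesssim(\delta^2+\delta X+X^3)\jt^{1/2}.
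\]
Together with \eqref{coer} and $\delta\le X\le1$, this yields $X^2\le C(\delta X+X^3)$.

After decreasing $\kappa$, we conclude that $X(T)\le\kappa$ implies $X(T)\le2C\delta$. Now $X$ is continuous in $T$ and $X(0)\lesssim\delta$. If $\delta_0$ is small, the bound $X(T)\le2C\delta$ thus holds on the whole interval of existence, and the solution is global. The stated estimates follow from the definition of $X$, from \eqref{sizes}, \eqref{xi2} and Lemma \ref{l:constr}.
\end{proof}

Let us record two consequences of \eqref{dec1}--\eqref{dec3}:
\begin{equation}\label{log}
\|u\|_{L^2(\R_+;H^k)}\lesssim\delta,\qquad\int_t^{2t+1}\Lambda\,d\tau\lesssim\delta\quad\text{for all }t\ge0.
\end{equation}
The first follows by summing over dyadic intervals, and the second from \eqref{interp} and H\"older's inequality. In particular $\int_0^t\Lambda\,d\tau\lesssim\delta\log(2+t)$.

\subsection{Optimality}
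The limit $\xi_+$ of Lemma \ref{l:init} has a simple meaning. Its horizontal part is the total deviation of a field line, and its last component is the integral of $1-\rho_0/B_{0,n}$ with respect to $x_n$ along that line. For instance, if $B_0=e$ then $\xi_+=-e\int_\R a_0\,dx_n$, which is nonzero for any bump of density.

\begin{theorem}\label{th:sharp}
In the setting of Theorem \ref{th:global}, suppose that $\xi_+\ne0$. There are $c_0,t_0>0$, independent of $\ep$ and $u_0$, such that for $t\ge t_0$,
\[
\|V(t)\|\ge c_0\,t^{-1/4},\qquad\int_0^t\|\nabla u\|_{L^\infty}\,d\tau\ge c_0\log t.
\]
\end{theorem}

\begin{proof}
Here constants may depend on $V_0$. Choose $\phi\in C_c^\infty(\R^{n-1};\R^n)$ with $\int\xi_+\cdot\phi\,dx'=1$, and set
\[
p(t,s):=\int\xi(t,x',s)\cdot\phi(x')\,dx',\qquad\bar p(t):=G_t*p(0).
\]
By \eqref{dec4} and the identity $\p_n\xi=b-ae-b\cdot\nabla\xi$,
\[
\|p-\bar p\|_{L^2(\R)}\lesssim\jt^{1/4},\qquad\|\p_sp\|_{L^2(\R)}\lesssim\|V\|,\qquad|\p_tp|\lesssim\|u\|_{L^\infty}.
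\]
The function $p(0,\cdot)$ goes from $0$ to $1$ and has an integrable derivative. Hence, as $t\to\infty$, $\bar p(t,\jt^{1/2}s)$ tends uniformly to $\int_{-\infty}^sG_0$.

Let $J_t(\tau)$ be the mean of $p(\tau,\cdot)$ over $\jt^{1/2}[K,2K]$, minus its mean over $\jt^{1/2}[-2K,-K]$. For $\tau=t$, replacing $p$ by $\bar p$ changes each mean by $O(K^{-1/2})$. We can thus fix $K$ so that $J_t(t)\ge1/2$ for all large $t$. On the other hand, the Cauchy--Schwarz inequality gives
\[
|J_t(\tau)|\le C\jt^{1/4}\|V(\tau)\|.
\]
Taking $\tau=t$ proves the first assertion.

By the same inequality and \eqref{dec1}, there is $N>1$ such that $|J_t(Nt)|\le1/4$ for $t\ge1$. Therefore $\int_t^{Nt}\|u\|_{L^\infty}\,d\tau\ge c_1>0$ for large $t$. Averaging over horizontal balls of radius $R$ gives
\[
\|u\|_{L^\infty}\le R\|\nabla u\|_{L^\infty}+CR^{-(n-1)/2}\|u\|_{Y^0}.
\]
By \eqref{log}, $\int_t^{Nt}\|u\|_{Y^0}\,d\tau$ is bounded independently of $t$. Fixing $R$ large, we obtain $\int_t^{Nt}\|\nabla u\|_{L^\infty}\,d\tau\ge c_1/(2R)$. It remains to sum over a geometric sequence of times.
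\end{proof}

The next result shows that, in dimension three, \eqref{dec1} is false if the second norm in \eqref{data} is dropped, even without the factor of decay. The mechanism is that a long twisted flux tube unwinds, and shears the density as it does so.

\begin{proposition}\label{p:growth}
Let $n=3$, $\ep=1$ and $m\ge k$. For all $K,\delta>0$, there is a nonzero smooth solution of \eqref{MHD} on some interval $[0,T]$ such that
\[
\|(V,u)(0)\|_{H^m}\le\delta,\qquad\|V(T)\|_{H^1}\ge K\|(V,u)(0)\|_{H^m}.
\]
\end{proposition}

\begin{proof}
\emph{1. The profiles.} Let $(r,\varphi)$ be the polar coordinates of $x'$, and $x^\perp:=(-x_2,x_1)$. For small $\lambda>0$, set $s:=\lambda x_3$ and $\tau:=\lambda^2t\in[0,1]$. Let $\gamma_0$ and $\gamma_1$ solve
\[
\p_\tau\gamma_0=\p_s^2\gamma_0,\qquad(1+\sigma)\p_\tau\gamma_1=\sigma\p_s^2\gamma_1,
\]
with nonzero data in $C_c^\infty(\R;[0,1])$ such that $\gamma_0(0)=1$ on the support of $\gamma_1(0)$. Fix a nonzero $\chi\in C_c^\infty(0,\infty)$ and a large number $N$. Set
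\[
\theta:=N\chi(r)\gamma_0,\qquad\omega:=N\chi(r)\gamma_1\cos\bigl(\varphi-\theta+N\chi(r)\bigr).
\]
The vector fields $\mathsf T:=\p_\tau+\theta_\tau\p_\varphi$ and $\mathsf Z:=\p_s+\theta_s\p_\varphi$ annihilate the phase of $\omega$. Hence
\begin{equation}\label{prof}
(1+\sigma)\mathsf T\omega=\sigma\mathsf Z^2\omega,\qquad\mathsf T(\theta_sx^\perp)=\mathsf Z(\theta_\tau x^\perp),\qquad\mathsf Z(\theta_sx^\perp)=\theta_\tau x^\perp-\theta_s^2x'.
\end{equation}
Listing the components as $(a,b',b_3)$ and $(u',u_3)$, define
\begin{align*}
\widetilde V&:=\lambda\bigl(\omega,\,\theta_sx^\perp,\,-\sigma\omega\bigr)+\lambda^2\bigl(\omega_2,\,\sigma\nabla'(\Delta')^{-1}\p_s\omega,\,0\bigr),\\
\widetilde u&:=\lambda^2\bigl(\theta_\tau x^\perp,\,-\sigma\mathsf Z\omega\bigr)+\lambda^3\bigl(\nabla'(\Delta')^{-1}(\sigma\p_s\mathsf Z\omega-\mathsf T\omega),\,0\bigr),
\end{align*}
where
\[
\sigma\omega_2:=q_2-\tfrac12\bigl(P''(1)+\sigma^2\bigr)\omega^2-\tfrac12r^2\theta_s^2,\qquad q_2:=\int_r^\infty r\,\theta_s^2\,dr.
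\]
The operator $(\Delta')^{-1}$ acts here on functions with compact support and zero mean in $x'$. So all the profiles belong to every Sobolev space in $(x',s)$.

By construction, $\dv\widetilde b=0$, $\dv\widetilde u=-\lambda^3\mathsf T\omega$, and the total pressure is $\lambda^2q_2+O(\lambda^3)$, with $\nabla'q_2=-\theta_s^2x'$. By \eqref{prof}, $(\widetilde V,\widetilde u)$ satisfies the two equations of \eqref{sym} up to profiles of size $O(\lambda^4)$ and $O(\lambda^3)$, respectively. In $H^k(\R^3)$, these errors are $O(\lambda^{7/2})$ and $O(\lambda^{5/2})$.

\emph{2. The exact solution.} In this step constants depend on $N$. Let $(V,u)$ be the solution with data $(\widetilde V,\widetilde u)(0)$, and let $(W,w):=(V-\widetilde V,u-\widetilde u)$. This pair solves \eqref{lin} with
\begin{align*}
F_1&=-w\cdot\nabla\widetilde V-(M_j(V)-M_j(\widetilde V))\p_j\widetilde u+O_{H^k}(\lambda^{7/2}),\\
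F_2&=-w\cdot\nabla\widetilde u-(A_j(V)-A_j(\widetilde V))\p_j\widetilde V+O_{H^k}(\lambda^{5/2}).
\end{align*}
In $W^{k+1,\infty}$, we have $\widetilde V=O(\lambda)$ and $\widetilde u=O(\lambda^2)$. Suppose that $\|(W,w)\|_{H^k}\le\lambda$. For $|\alpha|\le k$, the two sources in the system for $\p^\alpha(W,w)$, commutators included, are then bounded in $L^2$ by
\[
C\bigl(\lambda^2\|W\|_{H^k}+\lambda\|w\|_{H^k}+\lambda^{7/2}\bigr)\quad\text{and}\quad C\bigl(\lambda\|(W,w)\|_{H^k}+\lambda^{5/2}\bigr).
\]
Moreover $\|\nabla V\|_{L^\infty}\lesssim\lambda$ and $\|\nabla u\|_{L^\infty}\lesssim\lambda^2+\|w\|_{H^k}$. By Lemma \ref{l:lin} and Young's inequality, $E:=\sum_{|\alpha|\le k}\fe(\p^\alpha W,\p^\alpha w)$ satisfies $E'\le C(\lambda^2E+\lambda^5)$. For small $\lambda$, a continuity argument shows that the solution exists up to $T:=\lambda^{-2}$, with $\|(W,w)\|_{H^k}\le C_N\lambda^{3/2}$.

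\emph{3. Conclusion.} At $\tau=0$, we have $\omega=N\chi\gamma_1\cos\varphi$. At $\tau=1$, we have $\gamma_0<1$, so the norm of $\p_r\omega$ in $L^2(dx'ds)$ is at least $cN^2$. Therefore
\[
\|(V,u)(0)\|_{H^m}\le CN\lambda^{1/2}+C_N\lambda^{3/2},\qquad\|V(T)\|_{H^1}\ge cN^2\lambda^{1/2}-C_N\lambda^{3/2},
\]
with $c$ and $C$ independent of $N$. We take $N$ large, then $\lambda$ small.
\end{proof}

\section{The magneto-frictional regime}\label{s:limit}

\subsection{Study of the limit system}

\begin{theorem}\label{th:MF}
Let $V_0$ satisfy the assumptions of Theorem \ref{th:global} with $u_0=0$. Then \eqref{MF} has a global solution with
\[
V\in L^\infty(\R_+;H^k)\cap C(\R_+;H^{k-1}),\qquad u\in L^2(\R_+;H^k),\qquad\inf\rho>0.
\]
It is unique in this class, and satisfies \eqref{dec1}--\eqref{dec3} with $\ep=0$, as well as \eqref{log}.
\end{theorem}

\begin{proof}
Let $(V^\ep,u^\ep)$ be the solution of \eqref{MHD} with data $(V_0,0)$. The families $V^\ep$, $u^\ep$ and $\p_tV^\ep$ are bounded in $L^\infty(H^k)$, $L^2(H^k)$ and $L^2(H^{k-1})$, respectively. By Ascoli's theorem, along a sequence $\ep\to0$, we have $V^\ep\to V$ in $C([0,T];H^{k-1}_{\rm loc})$ for all $T$, and $u^\ep\rightharpoonup u$ in $L^2(H^k)$. The term $\ep^2(\p_tu^\ep+u^\ep\cdot\nabla u^\ep)$ tends to $0$ in the sense of distributions. We can thus pass to the limit in \eqref{sym}. The bounds \eqref{dec1}--\eqref{dec3} are inherited by lower semicontinuity, and they imply \eqref{log}.

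Let $(\widetilde V,\widetilde u)$ be another solution with the same datum. Then $(W,w):=(V-\widetilde V,u-\widetilde u)$ solves \eqref{lin} with $\ep=0$ and
\begin{equation}\label{diff}
\begin{aligned}
F_1&=-w\cdot\nabla\widetilde V-(M_j(V)-M_j(\widetilde V))\p_j\widetilde u,\\
F_2&=-(A_j(V)-A_j(\widetilde V))\p_j\widetilde V.
\end{aligned}
\end{equation}
Lemma \ref{l:lin} gives
\[
\frac{d\fe}{dt}\le C\bigl(\|\nabla(u,\widetilde u)\|_{L^\infty}+\|\nabla(V,\widetilde V)\|_{L^\infty}^2\bigr)\fe,
\]
with $C$ depending on the range of $\widetilde V$. Uniqueness follows from Gronwall's lemma.
\end{proof}

\subsection{Strong convergence}

\begin{theorem}\label{th:conv}
Let the data $(V_0,u_0^\ep)$, $0<\ep\le1$, satisfy the assumptions of Theorem \ref{th:global}. Let $(V^\ep,u^\ep)$ be the corresponding solutions of \eqref{MHD}, and let $(V,u)$ be the solution of \eqref{MF} with datum $V_0$. Then
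\begin{equation}\label{rate}
\|(V^\ep-V)(t)\|\le C\ep^2\bigl(\delta+\|u_0^\ep\|_{H^1}\bigr)\jt^{C\delta}\quad\text{for all }t\ge0,
\end{equation}
and
\[
\sup_{t\ge0}\|(V^\ep-V)(t)\|\le C\delta\,\ep^{1-C\delta}.
\]
In particular, if $\delta_0$ is small enough, $V^\ep\to V$ in $L^\infty(\R_+;H^j)$ for all $j<k$.
\end{theorem}

On bounded time intervals, the error is thus $O(\ep)$ in all cases, and $O(\ep^2)$ if $u_0^\ep$ is bounded in $H^1$.

\begin{proof}
Let $\nu:=\ep^2(\delta+\|u_0^\ep\|_{H^1})$, so that $\nu\le2\ep\delta$. From $u=-A_j(V)\p_jV$ and \eqref{log}, we get
\[
\|u\|_{L^\infty(\R_+;H^1)}+\|\p_tu\|_{L^2(\R_+;L^2)}\lesssim\delta.
\]
We remove the initial layer of the damped mode by setting
\[
\ell:=\exp(-t/\ep^2)\bigl(u_0^\ep-u(0)\bigr),\qquad W:=V^\ep-V,\qquad w:=u^\ep-u-\ell.
\]
The pair $(W,w)$ vanishes at $t=0$. It solves \eqref{lin}, with coefficients evaluated at $(V^\ep,u^\ep)$. The sources are those of \eqref{diff}, with $(V^\ep,V,u)$ in place of $(V,\widetilde V,\widetilde u)$, plus the terms
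\[
R_1:=-\ell\cdot\nabla V-M_j(V^\ep)\p_j\ell,\qquad R_2:=-\ep^2\bigl(\p_tu+u^\ep\cdot\nabla(u+\ell)\bigr).
\]
Since $\|u^\ep\|_{L^2(\R_+;L^\infty)}\lesssim\delta$, we have
\[
\|R_1\|_{L^1(\R_+;L^2)}+\|R_2\|_{L^2(\R_+;L^2)}\lesssim\nu.
\]
Let $\Lambda^\ep$ and $\Lambda$ be associated with the two solutions. Lemma \ref{l:lin} yields
\[
\frac{d\fe}{dt}\le C(\Lambda^\ep+\Lambda)\fe+C\|R_1\|\fe^{1/2}+C\|R_2\|^2.
\]
Gronwall's lemma and \eqref{log} give \eqref{rate}. For the second estimate, we use \eqref{rate} when $\jt\le\ep^{-4}$, and \eqref{dec1} when $\jt\ge\ep^{-4}$. The last assertion follows by interpolation.
\end{proof}

\section{The incompressible case}\label{s:inc}

We finally consider the system
\begin{equation}\label{inc}
\ep^2D_tu+u+\nabla q=B\cdot\nabla b,\qquad D_tb=B\cdot\nabla u,\qquad\dv u=\dv b=0,
\end{equation}
in which $\nabla q$ is a Lagrange multiplier. For $\ep=0$, it is the magnetic relaxation equation with Darcy's law $u=\mathcal P(B\cdot\nabla B)$, where $\mathcal P$ is the Leray projector. In a periodic box, Beekie, Friedlander and Vicol \cite{BFV} proved for this equation the stability of a uniform field in dimension two, and found solutions with unbounded current in dimension three.

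\begin{theorem}
Theorems \ref{th:global}, \ref{th:sharp}, \ref{th:MF} and \ref{th:conv} hold for \eqref{inc} and its limit $\ep=0$, with $\rho\equiv1$, $V=b$ and divergence-free data.
\end{theorem}

\begin{proof}
The local theory in $H^k$ is classical, as for the incompressible Euler equations. We list the changes to be made in the above proofs.

In Lemma \ref{l:lin}, we take $S=I_n$ and $M_j=A_j=-B_jI_n$, and add a gradient to the second equation. In every application $w$ is divergence free, so this gradient does not contribute.

In Step 2 of the proof of Proposition \ref{p:energy}, the identity
\[
\nabla q=(\mathrm{Id}-\mathcal P)(b\cdot\nabla b-\ep^2u\cdot\nabla u)
\]
shows directly that $\nabla q$ obeys the bound \eqref{g}. We take $z:=-\p_nb$ and include $-\nabla q$ in $g$. Inequality \eqref{aq} is not needed.

Lemmas \ref{l:init} and \ref{l:constr} hold with $a=a_0=\bar a=0$. In Step 2 of the proof of Proposition \ref{p:slow}, the field $\zeta+\cR$ is thus divergence free, and $-\int\nabla q\cdot\zeta=\int\nabla q\cdot\cR$. In Step 3, the terms containing $a$ or $q$ are absent. The proofs of Theorems \ref{th:global} and \ref{th:sharp} are then unchanged.

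In Section \ref{s:limit}, we pass to the limit in the momentum equation against divergence-free test fields. The bounds on $u$ and $\p_tu$ follow from $u=\mathcal P(B\cdot\nabla b)$.
\end{proof}

\appendix

\section{Anisotropic inequalities}

We prove \eqref{interp}, \eqref{prod} and \eqref{comn}. Recall that $k-2>(n-1)/2$, and that
\begin{equation}\label{sob}
\|fg\|_{H^m(\R^{n-1})}\lesssim\|f\|_{H^r(\R^{n-1})}\|g\|_{H^s(\R^{n-1})}
\end{equation}
whenever $0\le m\le\min(r,s)$ and $r+s-m>(n-1)/2$.

\subsection*{Interpolation}
The first inequality of \eqref{interp} is the Sobolev embedding in $\R^{n-1}$. For the second, it is enough to apply to $\p^\alpha f$, $|\alpha|\le k-1$, the inequality
\begin{equation}\label{trace}
\|f\|_{L^\infty_n(L^2)}^2\lesssim\|f\|_{H^1}\|\p_nf\|_{H^{-1}}.
\end{equation}
To prove it, let $N>0$, $\lambda:=(1+|\eta'|^2)^{1/2}$ and
\[
m(\eta):=N(1+|\eta|^2)+\frac{\eta_n^2}{N(1+|\eta|^2)}.
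\]
If $|\eta_n|\le\lambda$, then $m\ge N\lambda^2+\eta_n^2/(2N\lambda^2)$. If $|\eta_n|\ge\lambda$, then $m\ge N\eta_n^2+1/(2N)$. Hence $\int_\R m^{-1}\,d\eta_n\le2\sqrt2\,\pi$. By the Cauchy--Schwarz inequality,
\[
\|f\|_{L^\infty_n(L^2)}^2\lesssim\int\Bigl(\int|\widehat f|\,d\eta_n\Bigr)^2d\eta'\lesssim N\|f\|_{H^1}^2+N^{-1}\|\p_nf\|_{H^{-1}}^2.
\]
Optimizing in $N$ gives \eqref{trace}.

\subsection*{Products}
Let $|\beta|+|\gamma|\le i$. For fixed $x_n$, apply \eqref{sob} to $\p^\beta f\,\p^\gamma g$, with $m=0$, $r=j-|\beta|$ and $s=i-|\gamma|$. This is allowed since $r+s\ge j>(n-1)/2$. Taking the $L^2$ or the $L^\infty$ norm in $x_n$ gives \eqref{prod}.

\subsection*{Commutators}
We write
\[
[\p^\alpha\p_n,f]\nabla g=\p^\alpha(\p_nf\,\nabla g)+[\p^\alpha,f]\nabla\p_ng.
\]
The first term is bounded by \eqref{prod} with $i=j=k-2$. The second is a sum of products $\p^\beta(\nabla f)\,\p^\gamma(\nabla\p_ng)$ with $|\beta|+|\gamma|\le k-3$. These are bounded as in the previous paragraph, with $j=k-2$ and $i=k-3$. This proves \eqref{comn}.

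\end{document}
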